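# A short proof of the local helicity balance for rough Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inversi and Sorella showed that a locally bounded weak solution of the 3D Euler equations with half a derivative in $L^2$ satisfies a local helicity balance with an explicit defect distribution. Their proof rests on strong $H^{1/2}$ convergence of mollified products, and on Calderón–Zygmund and harmonic function estimates for the pressure. We prove the same theorem without these tools. Moving the mollifier off the differentiated factor turns each critical term into the value of a fixed linear functional, so a uniform bound is enough to pass to the limit. The pressure is handled by one convolution identity.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be any open set and let $Q=\Omega\times(0,T)$. A *weak solution* of the Euler equations is a pair $u\in L^2_{\rm loc}(Q;\mathbb R^3)$, $p\in L^1_{\rm loc}(Q)$ such that

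$$
\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{in }\mathcal D'(Q).\tag{E}
$$

Write $\omega=\operatorname{curl}u$. For open $V\subset\mathbb R^3$, set

$$
\|f\|_{H^{1/2}(V)}^2=\|f\|_{L^2(V)}^2+\iint_{V\times V}\frac{|f(x)-f(y)|^2}{|x-y|^4}\,dx\,dy .
$$

All convolutions and Fourier transforms act in $x$ only. Fix any $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and put

$$
\rho_\varepsilon(x)=\varepsilon^{-3}\rho(x/\varepsilon),\qquad a_\varepsilon=\rho_\varepsilon*a,\qquad R_\varepsilon=u_\varepsilon\otimes u_\varepsilon-(u\otimes u)_\varepsilon .
$$

A superscript $\varepsilon$ merely labels a family.

The helicity density $u\cdot\omega$ and the helicity flux

$$
J=(u\cdot\omega)u+\Big(p-\frac{|u|^2}{2}\Big)\omega
$$

are linear combinations of terms $a\,\partial_ju_k$, where $a$ is one of $u_l$, $u_lu_m$, $p$. As in [IS, Definition 2.6], such products are understood through the duality between $H^{-1/2}$ and $H^{1/2}$:

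$$
(a\,\partial_jf)(\psi)=\int\big\langle\partial_jf(t),\,\psi(t)a(t)\big\rangle\,dt\qquad\text{for test functions }\psi.\tag{1}
$$

**Theorem** (Inversi–Sorella [IS, Theorem 1.2]). *Let $(u,p)$ be a weak solution with*

$$
u\in L^2_{\rm loc}\big((0,T);H^{1/2}_{\rm loc}(\Omega)\big)\cap L^\infty_{\rm loc}(Q).
$$

*Then $u\cdot\omega$ and $J$ are well-defined distributions, the limit*

$$
D[u]=2\lim_{\varepsilon\to0}\nabla\omega_\varepsilon:R_\varepsilon
$$

*exists in $\mathcal D'(Q)$, and*

$$
\partial_t(u\cdot\omega)+\operatorname{div}J=-D[u]\qquad\text{in }\mathcal D'(Q).
$$

## 2. Previous work and what is new

The theorem is the helicity analogue of the local energy balance of Duchon and Robert [DR]. The quantity $2\nabla\omega_\varepsilon:R_\varepsilon$ is the helicity flux to small scales studied by Chen, Chen and Eyink [CCE]. Cheskidov, Constantin, Friedlander and Shvydkoy [CCFS] proved conservation of total helicity in $L^3_tB^{2/3}_{3,c(\mathbb N)}\cap L^\infty_tH^{1/2}$. Below $H^{1/2}$, Giri, Kwon and Novack [GKN] constructed solutions that do not conserve a generalized helicity.

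Simultaneously with [IS], Boutros and Titi [BT, Theorem 2.7] obtained a local helicity balance on the torus by paradifferential calculus. They assume $u\in L^\infty_tH^{1/2+}\cap L^3_tW^{1/2+,3}$, so their result does not contain the theorem above. To my knowledge, the only earlier proof of that theorem is the one in [IS].

The contribution of this note is a simpler proof. Like [IS], we mollify the equation, as the formula for $D[u]$ suggests. We also keep the product and duality inequalities that give meaning to (1), and we prove them below. The rest changes in three ways.

1. **No strong convergence in $H^{1/2}$ is needed.** The core of [IS] is the convergence $u_\varepsilon(t)\to u(t)$ and $u_\varepsilon(t)\otimes u_\varepsilon(t)\to u(t)\otimes u(t)$ in $H^{1/2}_{\rm loc}$. It is proved by splitting Gagliardo integrals near the diagonal, carried through the pairing, and then integrated in time (Lemmas 2.1, 2.4, 2.8 and Steps 4–5 there). We replace all of this by the weak convergence lemma in Section 3, which treats the density, the flux and the error terms together.

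2. **No Calderón–Zygmund theory or interior estimates for harmonic functions are needed.** One identity writes $p$ as a local average of itself plus a bounded Fourier multiplier applied to $u\otimes u$. We treat the two parts separately, which also closes a small gap in [IS] concerning time integrability (Remark 1).

3. **The error terms are not computed explicitly.** One integration by parts shows that they have the form the lemma requires. This replaces the index computations in Step 3 of [IS].

The individual devices are classical. Weak compactness in Hilbert space is textbook material. The truncated Newtonian kernel is the usual parametrix for the Laplacian; see Constantin [C] for related local formulas for the pressure. The vector identity in Step 3 below is the one familiar from magnetic helicity.

## 3. A weak convergence lemma

Let

$$
X=L^2\big(\mathbb R;H^{1/2}(\mathbb R^3)\big),\qquad Y=L^1\big(\mathbb R;H^1(\mathbb R^3)\big).
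$$

The space $X$ is a Hilbert space. We use the convention $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. By rotation and scaling, $\int|e^{i\xi\cdot z}-1|^2|z|^{-4}dz=c|\xi|$ with $0<c<\infty$. Plancherel's theorem therefore gives

$$
\|f\|_{H^{1/2}(\mathbb R^3)}^2=(2\pi)^{-3}\int(1+c|\xi|)\,|\hat f(\xi)|^2\,d\xi.\tag{2}
$$

We need three elementary facts.

**(A) Multipliers.** By (2), a Fourier multiplier $m(\xi)$ acts on $X$ with norm at most $\sup|m|$. In particular, mollification is bounded on $X$ uniformly in $\varepsilon$.

**(B) Products.** For $a,b\in X\cap L^\infty$,

$$
\|ab\|_X\le C\big(\|b\|_{L^\infty}\|a\|_X+\|a\|_{L^\infty}\|b\|_X\big).\tag{3}
$$

For open sets $V\subset\mathbb R^3$ and $I\subset\mathbb R$, possibly the whole spaces, and for $\psi\in C_c^\infty(V\times I)$,

$$
\|\psi a\|_X\le C\|\psi\|_{C^1}\|a\|_{L^2(I;H^{1/2}(V))}.\tag{4}
$$

Both follow from the pointwise inequality

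$$
\begin{aligned}
|(ab)(x)-(ab)(y)|\le{}&\min\{|b(x)|,|b(y)|\}\,|a(x)-a(y)|\\
&+\max\{|a(x)|,|a(y)|\}\,|b(x)-b(y)|.
\end{aligned}
$$

For (3) this is immediate. For (4), extend $a$ by zero and take $b=\psi$. The first term vanishes unless $x,y\in V$. For the second, use $|\psi(x)-\psi(y)|\le2\|\psi\|_{C^1}\min\{1,|x-y|\}$ and $\int\min\{1,|z|^2\}|z|^{-4}dz<\infty$.

**(C) Duality.** For $f,g\in H^{1/2}(\mathbb R^3)$, the pairing in (1) is

$$
\langle\partial_jf,g\rangle=(2\pi)^{-3}\int i\xi_j\,\hat f\,\overline{\hat g}\,d\xi .
$$

It equals $-\int f\,\partial_jg$ when $g\in H^1$. By dominated convergence it also equals $\lim_{\varepsilon\to0}\int g\,\partial_jf_\varepsilon$. Hence, for compactly supported $g$, it depends only on $f$ near $\operatorname{supp}g$, and so it makes sense for $f\in H^{1/2}_{\rm loc}$.

Now let $f\in X\cap L^\infty_tL^2_x$. By (2) and Cauchy–Schwarz, the functional $\Lambda(g)=\int\langle\partial_jf(t),g(t)\rangle\,dt$ is bounded on both $X$ and $Y$:

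$$
|\Lambda(g)|\le C\|f\|_X\|g\|_X,\qquad |\Lambda(g)|\le\|f\|_{L^\infty_tL^2_x}\|g\|_Y .
$$

Formula (1) reads $(a\,\partial_jf)(\psi)=\Lambda(\psi a)$. By (4) and the Leibniz rule, it defines a distribution for every $a\in X+Y$.

**Lemma.** *Let $f\in X\cap L^\infty_tL^2_x$. Suppose that either*

*(a) $a^\varepsilon$ is bounded in $X$ and converges in $L^2(\mathbb R^4)$ to some $a\in X$, or*

*(b) $a^\varepsilon\to a$ in $Y$.*

*Then $a^\varepsilon\,\partial_jf_\varepsilon\to a\,\partial_jf$ in $\mathcal D'(\mathbb R^4)$.*

*Proof.* Let $\psi$ be a test function and put $\check\rho_\varepsilon(x)=\rho_\varepsilon(-x)$. Moving the mollifier to the other factor gives

$$
\iint\psi\,a^\varepsilon\,\partial_jf_\varepsilon\,dx\,dt=\Lambda(g^\varepsilon),\qquad g^\varepsilon=\check\rho_\varepsilon*(\psi a^\varepsilon).
$$

In case (a), $g^\varepsilon$ is bounded in $X$ by (A) and (4), and $g^\varepsilon\to\psi a$ in $L^2$. So $\psi a$ is its only weak limit point in the Hilbert space $X$, and $g^\varepsilon\rightharpoonup\psi a$ in $X$. In case (b), $g^\varepsilon\to\psi a$ in $Y$. In both cases $\Lambda(g^\varepsilon)\to\Lambda(\psi a)$. ∎

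## 4. Proof of the theorem

The statement is local, so it suffices to prove it on an arbitrary open set $W\Subset Q$. Choose $r>0$ and $\chi\in C_c^\infty(Q)$ with $\chi=1$ on

$$
W'=\{(x+z,t):(x,t)\in W,\ |z|<r\}.
$$

Replace $(u,p)$ by $(\chi u,\chi p)$, extended by zero. For $\varepsilon<r$ this changes nothing on $W$. Now (E) holds in $W'$, the field $u$ has compact support, and by (4)

$$
u\in X\cap L^\infty(\mathbb R^4),\qquad p\in L^1(\mathbb R^4).
$$

In particular, (C) and the Lemma apply with $f=u_k$, and $u\otimes u\in X$ by (3).

**Step 1. The pressure.** Let $K(x)=\eta(x)/(4\pi|x|)$, where $\eta\in C_c^\infty(B_r)$ equals $1$ near the origin. Then

$$
\delta_0=\theta-\Delta K\qquad\text{for some }\theta\in C_c^\infty(B_r).
$$

The divergence of (E) gives $-\Delta p=\sum_{j,k}\partial_j\partial_k(u_ju_k)$ in $W'$. Convolving the last display with $p$, we obtain

$$
p=h+q\quad\text{in }W,\qquad h=\theta*p,\qquad q=\sum_{j,k}\partial_j\partial_kK*(u_ju_k).\tag{5}
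$$

Here $h\in Y$, because $\|h(t)\|_{H^1}\le\|\theta\|_{H^1}\|p(t)\|_{L^1}$. Also $q\in X$ by (A), because

$$
|\xi_j\xi_k\hat K(\xi)|\le|\xi|^2|\hat K(\xi)|=|1-\hat\theta(\xi)|\le1+\|\theta\|_{L^1}.
$$

By (C), $u\cdot\omega$ and $J$ are therefore well-defined distributions on $W$.

**Step 2. The limits.** The family $u_\varepsilon$ is bounded in $X\cap L^\infty$ and converges to $u$ in $L^2$. By (A) and (3), hypothesis (a) of the Lemma thus holds componentwise for

$$
u_\varepsilon\to u,\qquad u_\varepsilon\otimes u_\varepsilon\to u\otimes u,\qquad q_\varepsilon\to q,\qquad R_\varepsilon\to0.
$$

Hypothesis (b) holds for $h_\varepsilon\to h$. By (5), $p_\varepsilon=h_\varepsilon+q_\varepsilon$ on any compact subset of $W$ once $\varepsilon$ is small. Put

$$
J^\varepsilon=(u_\varepsilon\cdot\omega_\varepsilon)u_\varepsilon+\Big(p_\varepsilon-\frac{|u_\varepsilon|^2}{2}\Big)\omega_\varepsilon .
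$$

The Lemma then gives, in $\mathcal D'(W)$ and for all indices,

$$
u_\varepsilon\cdot\omega_\varepsilon\to u\cdot\omega,\qquad J^\varepsilon\to J,\qquad (R_\varepsilon)_{lm}\,\partial_j(u_\varepsilon)_k\to0.\tag{6}
$$

**Step 3. The balance at scale $\varepsilon$.** Fix $\varepsilon<r$ and write $v=u_\varepsilon$, $w=\omega_\varepsilon$, $R=R_\varepsilon$. In $W$ we have $\operatorname{div}v=0$, so $\operatorname{div}(v\otimes v)=\frac12\nabla|v|^2-v\times w$. The mollified equation in $W$ is therefore

$$
\partial_tv+\nabla B=F,\qquad\text{where}\quad B=p_\varepsilon+\tfrac12|v|^2,\quad F=v\times w+\operatorname{div}R .
$$

Taking the curl gives $\partial_tw=\operatorname{curl}F$.

The fields $v$ and $F$ are bounded together with all their spatial derivatives, and $B,\nabla B\in L^1(W)$. Hence $v$ and $w$ are bounded and have integrable first derivatives in space and time, so the product rule applies. Using $\operatorname{div}w=0$ and $\operatorname{div}(v\times F)=F\cdot w-v\cdot\operatorname{curl}F$, we get

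$$
\partial_t(v\cdot w)=(F-\nabla B)\cdot w+v\cdot\operatorname{curl}F=2F\cdot w-\operatorname{div}(Bw+v\times F).
$$

Since $(v\times w)\cdot w=0$ and $Bw+v\times(v\times w)=J^\varepsilon$, this says

$$
\partial_t(v\cdot w)+\operatorname{div}J^\varepsilon=2w\cdot\operatorname{div}R-\operatorname{div}(v\times\operatorname{div}R).
$$

Tested against $\varphi\in C_c^\infty(W)$, the right side becomes $\iint\operatorname{div}R\cdot(2\varphi w+\nabla\varphi\times v)$. One integration by parts now yields

$$
\begin{aligned}
\iint\big(v\cdot w\,\partial_t\varphi+J^\varepsilon\cdot\nabla\varphi\big)
={}&2\iint\varphi\,\nabla w:R\\
&+\iint R:\big(2\,w\otimes\nabla\varphi+\nabla(\nabla\varphi\times v)\big).
\end{aligned}\tag{7}
$$

**Conclusion.** The last integral in (7) is a finite sum of terms $\iint\psi R_{lm}\,\partial_jv_k$ and $\iint\psi R_{lm}\,v_k$, where each $\psi\in C_c^\infty(W)$ is independent of $\varepsilon$. Terms of the first kind tend to zero by (6). Terms of the second kind tend to zero because $R\to0$ in $L^2$ and $v$ is bounded in $L^2$.

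By (6), the left side of (7) converges to $-\big(\partial_t(u\cdot\omega)+\operatorname{div}J\big)(\varphi)$. Hence

$$
2\,\nabla\omega_\varepsilon:R_\varepsilon\ \longrightarrow\ -\partial_t(u\cdot\omega)-\operatorname{div}J\qquad\text{in }\mathcal D'(W).
$$

This proves both the existence of $D[u]$ and the balance law. ∎

## 5. Remarks

**1. Time integrability of the pressure.** Step 1 of the proof in [IS] gives $p\in L^1_tH^{1/2}_x$ locally, and Step 5 there pairs this with $\omega\in L^2_tH^{-1/2}_x$. These two bounds alone do not make the pairing integrable in time.

The time integrability of $p$ cannot be improved in general. For any absolutely continuous $b$, the pair $u=b(t)e_1$, $p=-b'(t)x_1$ satisfies all the hypotheses, and $b'$ need not lie in $L^s_{\rm loc}$ for any $s>1$. This is why the space $Y$ appears above. The part of $p$ that is merely integrable in time is smooth in space, so it can absorb the derivative in $\omega$.

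**2. The torus.** A weak solution on $\mathbb T^3$ lifts to one on $\mathbb R^3$. The periodic version of the theorem follows by a partition of unity.

**3. The kernel.** The proof does not require $\rho$ to be even or nonnegative. Since $u\cdot\omega$ and $J$ do not depend on $\rho$, neither does $D[u]$.
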